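\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\Ren}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\title{\textbf{Coexistence of Many Period Doubling Attractors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among polynomial maps of $\R^2$ of degree at most $d$, there are codimension $k$ laminations of maps with $k$ Feigenbaum attractors for every $k\le (d+1)(d+2)-6$. This bound is the dimension of the moduli space. The leaves are real-analytic and accumulate on the tangency locus of a dissipative saddle. The result follows from a theorem on real-analytic unfoldings in which each independent eigenvalue of a horseshoe provides one more attractor. We also show that two parameters suffice to obtain infinitely many Cantor attractors, each conjugate to the $2$-adic adding machine and attracting almost every point of a neighborhood. This happens in the quadratic H\'enon family.
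\end{abstract}

\section{Introduction}
A dissipative map can have many attractors. For each kind of attractor one may ask how many copies coexist in a given family, and along which sets of parameters they survive together. Sinks are robust, and infinitely many of them can coexist, see \cite{N}. Period doubling Cantor attractors\footnote{See Definition \ref{PD}.} are fragile. Those produced by period doubling renormalization, which we call \emph{Feigenbaum attractors}, live on hypersurfaces of parameter space, see \cite{CLM}. Each of them uses up one parameter.

Palmisano \cite{Pal}, building on \cite{BMP}, found two such attractors in two-parameter unfoldings of a homoclinic tangency. When the eigenvalues $\lambda,\mu$ of the saddle vary independently, she found codimension $3$ laminations of maps with three of them, in particular among polynomial maps. Her construction assumes $|\lambda||\mu|^3<1$ and a non-resonance condition, and it draws on the two eigenvalues of a single saddle.

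Here an \emph{unfolding} is a real-analytic family of surface maps in which a saddle fixed point $p$, with $|\lambda\mu|<1$, has a quadratic homoclinic tangency that splits with non-zero speed across a hypersurface $T$, see Definition \ref{unf}. Our first result has no limit on the number of attractors. The precise version is Theorem \ref{lamination}.

\paragraph{Theorem A.} {\it Consider an unfolding with $D$ parameters in which $p$ has a transversal homoclinic point. Suppose that $k-1$ eigenvalues of saddles homoclinically related to $p$, restricted to $T$, have independent differentials at some point. Near this point there is a codimension $k$ lamination of maps with at least $k$ Feigenbaum attractors, which persist along the leaves. The leaves are real-analytic graphs over one fixed box of dimension $D-k$. Moreover, $T$ is locally foliated by level sets of functions of the eigenvalues, and each of these level sets is a $C^1$ limit of leaves.}

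\medskip
For $k=2,3$, and using only the eigenvalues of $p$, this gives the laminations of period doubling attractors of \cite{Pal} near each point of $T$, under weaker hypotheses. For polynomial maps the eigenvalue hypothesis can be dropped and the whole range of codimensions is reached, see Theorem \ref{poly}.

\paragraph{Theorem B.} {\it Consider an unfolding formed by an open set of polynomial maps of $\R^2$ of degree at most $d$, $d\ge2$, in which $p$ has a transversal homoclinic point. For every
$$1\le k\le (d+1)(d+2)-6$$
there is a codimension $k$ lamination, with real-analytic leaves and with $T$ in its closure, along which $k$ Feigenbaum attractors persist. Among H\'enon maps of degree $d$ the same holds for $1\le k\le d$.}

\medskip
Both bounds are the dimension of the space of maps modulo affine conjugacy, along which attractors always persist. For $d=2$ we get six attractors instead of three. The uniform size of the leaves is proved near the points of $T$ outside a proper analytic subset of parameter space. We do not exclude that an exceptional $T$ lies inside this subset.

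The definition of a period doubling Cantor attractor in \cite{Pal} prescribes the dynamics on the attractor and its basin, but not the combinatorics of the renormalizations. For this class of attractors the number of parameters is no obstruction, see Theorems \ref{infinite} and \ref{henon}.

\paragraph{Theorem C.} {\it In every unfolding for which $\lambda\mu$ is not constant on $T$, each point of $T$ is a limit of maps with infinitely many period doubling Cantor attractors. Such maps exist in the quadratic H\'enon family.}

\medskip
The attractors of Theorem C are not Feigenbaum attractors. Their renormalization periods are powers of two which tend to infinity, and we do not claim that they persist along leaves. The hypothesis on $\lambda\mu$ holds in the saddle deforming unfoldings of \cite{Pal}. With two parameters it is a different open and dense condition from the condition $\partial\mu/\partial t\ne0$ used there. We do not discuss the results of \cite{Pal} on sinks and strange attractors.

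\medskip
To prove Theorem A we split one tangency into two independent ones, at the cost of one eigenvalue, and repeat. To prove Theorem C we keep the critical value of each of finitely many return maps in a thick Cantor set. We renormalize these maps one at a time. After each renormalization we slide along the new parameter window until all other critical values are back in their Cantor sets. The Jacobians decrease so much faster than the parameter scales that the basins can be controlled by one-dimensional estimates.

Infinitely many strange attractors were obtained in \cite{Co,BR} by perturbing in the space of all maps or of all families. Finitely many coexisting attractors in the H\'enon family are studied in \cite{Be,BP}, and several simultaneous tangencies in \cite{BB,GST,MT}. Several of our tools are classical. The splitting of a tangency into secondary ones goes back to Gonchenko, Shilnikov and Turaev, see \cite{GST}. The rescaling of return maps, the thick Cantor sets of $x^2-2$, and the idea of connecting a fixed point of a return map to the original saddle are in \cite{PT}. Lemma \ref{basin} uses the binding argument of \cite{BC}. Lemma \ref{thick} adapts the potential games of \cite{BFS,Y}. Theorem B relies on the independence of multipliers proved in \cite{Go,GT}.

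\section{Preliminaries}
Real-analytic objects are extended to small complex neighborhoods. A holomorphic object is \emph{real} if it commutes with complex conjugation. The functions constructed below are locally unique solutions of holomorphic equations. Hence they are holomorphic in all parameters, and real when the data are. Uniform estimates on complex domains are differentiated by Cauchy's inequality without further comment. We write $\D_R$ for the disc of radius $R$ about $0$.

If $g$ is holomorphic on a ball of radius $R$ in a Banach space and $0<|g|<1$, Harnack's inequality applies to $\log(1/|g|)$. In particular, on the ball of half the radius,
\begin{equation}\label{harnack}
\|dg\|\le CR^{-1}|g|\log(1/|g|).
\end{equation}

\begin{defin}\label{PD}
An invariant Cantor set $\mathcal A$ is a \emph{period doubling Cantor attractor} of $f$ if $f|\mathcal A$ is conjugate to the $2$-adic adding machine and almost every point of some neighborhood of $\mathcal A$ has $\mathcal A$ as its $\omega$-limit set.
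\end{defin}

A bounded holomorphic function $h$ on $\D_4^2$ defines the \emph{H\'enon-like map} $H(x,y)=(h(x,y),x)$, whose orbits are the sequences $x_{j+1}=h(x_j,x_{j-1})$. We often identify $H$ with $h$. We use the supremum norm, and put $b(h)=\sup|\partial_yh|$. The next theorem comes from \cite[Section 4]{CLM} and \cite[Theorem 4.1]{LM}; see also \cite[Section 5]{Pal}.

\begin{theo}\label{CLM}
There is a real holomorphic function $Ch(\eps)$, defined for $\|\eps\|$ small, such that $Ch(0)$ is the Feigenbaum parameter and the following holds. If $\eps$ is real, $\partial_y\eps\ne0$ and $\nu=Ch(\eps)$, then $x^2+\nu+\eps$ is infinitely period doubling renormalizable and has a period doubling Cantor attractor.
\end{theo}

A \emph{Feigenbaum attractor} is a period doubling Cantor attractor which arises from Theorem \ref{CLM} applied to a return map, in a real-analytic chart.

Let $f$ be a real-analytic surface map, not necessarily invertible. A saddle $q$ is a periodic orbit with eigenvalues $0<|\lambda(q)|<1<|\mu(q)|$. A \emph{connection} from $q$ to $q'$ is an orbit segment from $W^u_{\rm loc}(q)\setminus q$ to $W^s_{\rm loc}(q')\setminus q'$ along which $Df$ is invertible. We write $q\to q'$ if there is a transversal connection. This relation is transitive, by the inclination lemma. Two saddles are homoclinically related if it holds in both directions. Near a quadratic tangency we write the two invariant curves as graphs. The critical value of their difference, as a function of the parameters, is the \emph{splitting function}.

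\begin{defin}\label{unf}
Let $f_{a,t}$ be a real-analytic family, with $a\in\R$ near $0$ and $t$ near a compact box $\Delta\subset\R^{D-1}$. It \emph{unfolds a tangency} from $q$ to $q'$ if along $T=\{0\}\times\Delta$ there is a quadratic tangential connection from $q$ to $q'$, analytic in $t$, whose splitting function has non-zero $a$-derivative. It is an \emph{unfolding} if $q=q'=p$ is a fixed point with $|\lambda\mu|<1$.
\end{defin}

We take $a$ to be the splitting function. All saddles and transversal connections under consideration are understood to persist over $T$.

\begin{lem}\label{local}
Replace $f$ by an iterate fixing a point of the saddle $q$. There are local coordinates, with $W^s_{\rm loc}$ as $x$-axis and $W^u_{\rm loc}$ as $y$-axis, in which every pair $(x_0,y_n)\in\D_1^2$ determines a unique orbit segment $(x_j,y_j)_{0\le j\le n}$ in $\D_1^2$. As $n\to\infty$,
$$x_n=\lambda^nx_0(\Pi_1(y_n)+o(1)),\qquad y_0=\mu^{-n}y_n(\Pi_2(x_0)+o(1)),$$
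and $\det Df^n=(\lambda\mu)^n(\Pi_3(x_0,y_n)+o(1))$. The functions $\Pi_i$ are holomorphic and have no zeros.
\end{lem}
\begin{proof}
Straighten the two invariant curves, linearize $f$ on each of them, and rescale. Then $f=(\lambda x(1+yg_1),\mu y(1+xg_2))$ with $g_1,g_2$ small. Solving the first equation forwards and the second backwards is a contraction on sequences. Its fixed point satisfies $|x_j|\le\theta^j$ and $|y_j|\le\theta^{n-j}$ for some $\theta<1$. For fixed $j$ we have $(x_j,y_j)\to(\lambda^jx_0,0)$ and $(x_{n-j},y_{n-j})\to(0,\mu^{-j}y_n)$. The three quantities are products along the orbit, and dominated convergence gives the formulas.
\end{proof}

\begin{lem}\label{secondary}
Suppose the family unfolds a tangency from $q_1$ to $q_2$, and that $q_0\to q_1$ and $q_2\to q_3$. For large $m,n$ it unfolds a tangency from $q_0$ to $q_3$ with splitting function
$$a_{m,n}=a+\lambda(q_1)^m(U+o(1))+\mu(q_2)^{-n}(V+o(1)),$$
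where $U,V$ are functions of the parameters without zeros. One may also keep $q_1$, or $q_2$, as an end of the connection and omit the corresponding term.
\end{lem}
\begin{proof}
Near the tangency let $W^s(q_2)$ be the axis $y=0$ and let $W^u(q_1)$ be a graph $y=P(u)$. By Lemma \ref{local}, the arc of $W^u(q_0)$ which makes $m$ turns near $q_1$ is a graph $y=P+\lambda^mU_m$. The arc of $W^s(q_3)$ which makes $n$ turns near $q_2$ is a graph $y=-\mu^{-n}V_n$. Here $U_m,V_n$ converge to functions without zeros. Let $u_s$ be the critical point of $P+s(\lambda^mU_m+\mu^{-n}V_n)$. The $s$-derivative of the critical value is $\lambda^mU_m(u_s)+\mu^{-n}V_n(u_s)$. Integrate over $0\le s\le1$.
\end{proof}

\section{H\'enon-like normalization}
We shall rescale return maps in two situations, and one lemma serves for both. Consider maps $\mathcal G_a$ given in the implicit form
$$\mathcal G_a(u,B(u,v))=(v,A(u,v)),$$
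where $A,B$ are holomorphic in $(u,v,a)\in\D_\kappa^3$ and $\partial_2B\ne0$. The Jacobian is $J=-\partial_1A/\partial_2B$. Orbits correspond to solutions of
\begin{equation}\label{rec}
\Phi(u_{-1},u_0,u_1):=A(u_{-1},u_0)-B(u_0,u_1)=0.
\end{equation}

\begin{lem}\label{rescale}
Fix $\kappa$ and $C_0$. Let $P(u,a)$ be holomorphic and bounded by $C_0$ on $\D_\kappa^2$. At the origin let $P=\partial_uP=0$ and $|\partial_u^2P|,|\partial_aP|\ge1/C_0$. Suppose $|\Phi-P(u_0,a)|\le\delta$ and $|J|\le\delta$. For small $a$ let $c$ be the small solution of $\partial_2\Phi(c,c,c)=0$, and put
$$\rho=\partial_2B(c,c),\qquad \beta=\tfrac12\partial_2^2\Phi(c,c,c),\qquad \ell=\rho/\beta,$$
$$\chi(X,Y)=(u,B(u,v)),\qquad u=c+\ell Y,\quad v=c+\ell X.$$
If $\delta$ is small, there is a holomorphic function $e$ on $\D_4$ such that, for $a=e(\nu)$, the chart $\chi$ conjugates $\mathcal G_a$ to a H\'enon-like map $x^2+\nu+\eps$. As $\delta\to0$,
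$$e,c,\rho=O(\delta),\qquad \|\eps\|\le\sqrt\delta,\qquad \partial_y\eps=-(1+o(1))J(u,v),$$
and $e'(\nu)=(1+o(1))e'(0)$ with $|e'|\asymp|\rho|^2$.
\end{lem}
\begin{proof}
On a smaller polydisc $\partial_2B=O(\delta)$, and $\Phi$ is $O(\delta)$-close to $P$ together with its derivatives up to order three. So $c=O(|a|+\delta)$ is well defined and $|\beta|\asymp1$. The function $g(a)=\Phi(c,c,c)$ has a zero $a_0=O(\delta)$, with $|g'(a_0)|\asymp1$.

By \eqref{harnack}, the relative variation of $\partial_2B$ within distance $O(|\rho|)$ of $(c,c,a_0)$ is $O(|\rho|\log(1/|\rho|))$. Put $\nu=\beta g/\rho^2$. For $a-a_0=O(\rho^2)$ this is $1+o(1)$ times a linear function of $a-a_0$, with slope of size $|\rho|^{-2}$. Its inverse is $e$.

Substitute $u_j=c+\ell X_j$ with $X_j$ bounded. Then
\begin{align*}
\Phi(c,u_0,c)&=g+\beta\ell^2X_0^2+O(\rho^3),\\
A(u_{-1},u_0)-A(c,u_0)&=O(\delta\rho^2),\\
B(u_0,u_1)-B(u_0,c)&=\rho\ell X_1\bigl(1+O(\delta\log(1/\delta))\bigr).
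\end{align*}
Hence $\beta\rho^{-2}\Phi=\nu+X_0^2-X_1+O(\delta\log(1/\delta))$, and \eqref{rec} can be solved for $X_1$. Finally, $\partial_y\eps=\partial_1A(u_{-1},u_0)/\partial_2B(u_0,u_1)$.
\end{proof}

\begin{prop}\label{strip}
Suppose the family unfolds a homoclinic tangency of a saddle $q$ with $|\lambda\mu|<1$. For large $n$ there are real holomorphic functions $e_n(\nu,t)$ and $\eps_n(\nu,t)$, defined for $\nu\in\D_4$ and $t$ in a fixed neighborhood of $\Delta$, and tending uniformly to $0$, with the following properties. At $a=e_n(\nu,t)$ the return map which makes $n$ turns near $q$ is conjugate to $x^2+\nu+\eps_n$. Moreover $\partial_\nu e_n\ne0$ and
\begin{equation}\label{jac}
\partial_y\eps_n=(\lambda\mu)^n(\zeta(t)+o(1)),\qquad \zeta(t)\ne0.
\end{equation}
If $q$ is fixed, then for infinitely many $n$ distinct period doubling Cantor attractors of the return map give distinct period doubling Cantor attractors of $f_{a,t}$.
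\end{prop}
\begin{proof}
Let $f^{\bar n}$ carry $(0,y^-)\in W^u_{\rm loc}$ to the tangency point $(x^+,0)$. For an orbit as in Lemma \ref{local} put $u=x_0-x^+$, and write $f^{\bar n}(x_n,y_n)=(x^++v,A)$ and $B=y_0$. At the tangency $f^{\bar n}$ sends the vertical direction to the horizontal one, so $y_n$ can be expressed in terms of $(u,v)$. By Lemma \ref{local},
\begin{equation}\label{AB}
A\to P(v,a),\qquad B=\mu^{-n}(B_\infty+o(1)),\qquad J=(\lambda\mu)^n(J_\infty+o(1)).
\end{equation}
Here the graph of $P$ is the unstable arc, and $\partial_2B_\infty$ and $J_\infty$ have no zeros. Now apply Lemma \ref{rescale}.

If $q$ is fixed, choose $n$ so that the return time $n+\bar n$ is a power of two. The orbits in question visit a fixed small neighborhood of $(x^+,0)$ exactly at the multiples of $n+\bar n$, and $f$ is a local diffeomorphism along them. A tower of height $2^j$ over the $2$-adic adding machine is again the $2$-adic adding machine. The last assertion follows.
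\end{proof}

Solving $\nu=Ch(\eps_n(\nu,t))$ for $\nu$, we obtain the period doubling hypersurfaces.

\begin{cor}\label{PDsurf}
In an unfolding, $T$ is a $C^1$ limit of real-analytic graphs over $\Delta$, along each of which a Feigenbaum attractor persists. The distance from the attractor to $p$ is positive and tends to $0$.
\end{cor}

\section{Maps close to the Chebyshev map}
In this section we study H\'enon-like maps near $Q(x)=x^2-2$. We construct thick families of tangencies, approximate each tangency by renormalization windows, and control the basins.

\subsection{Shadowing}
Fix $0<\gamma<1/2$ and put $\kappa=\gamma^2/200$. A finite or infinite orbit segment $(z_j)$ of $Q$ in $[-2,2]$ is \emph{admissible} if $|z_j|\ge\gamma$, except possibly at its last point. Let $W(z)=\max(4-z^2,\gamma^2)^{1/2}$. Since $4-Q(z)^2=z^2(4-z^2)$,
\begin{equation}\label{weight}
W(Q(z))\le|z|W(z)\quad\text{for }\gamma\le|z|\le2.
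\end{equation}
Thus admissible orbits expand the metric $|dz|/W$ by a factor at least $2$.

\begin{lem}\label{shadow}
Let $\|h-Q\|$ be small in terms of $\gamma$, and let $z_1,\dots,z_m$ be admissible. Given $|x_0|<3$ and $|x_m-z_m|<\kappa$, there is a unique orbit $x_0,\dots,x_m$ of $h$ with $|x_j-z_j|\le\gamma/100$ for $0<j<m$. Any two orbits which stay within $\gamma/50$ of $z_j$ for $0<j<m$ satisfy
\begin{equation}\label{compare}
|x_j-x_j'|\le C(2/3)^{m-j}|x_m-x_m'|+C2^{-j}|x_0-x_0'|.
\end{equation}
The same holds for infinite segments, without the datum at the infinite end.
\end{lem}
\begin{proof}
For $\xi_j=x_j-z_j$ the orbit equation reads
$$\xi_j=\bigl(\xi_{j+1}-\xi_j^2-(h-Q)(x_j,x_{j-1})\bigr)/2z_j.$$
By \eqref{weight}, the right side is a contraction of the set $\{|\xi_j|\le\gamma W(z_j)/200\}$ in the weighted supremum norm. For two orbits, the quantities $d_j=|x_j-x'_j|/W(z_j)$, with $d_0=|x_0-x_0'|$, satisfy $d_j\le d_{j+1}/1.9+d_{j-1}/10$. The sequences $(2/3)^{m-j}$ and $2^{-j}$ satisfy the opposite inequality. The maximum principle gives \eqref{compare}, and hence uniqueness.
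\end{proof}

\subsection{Splitting functions}
Let $w=(w_j)_{j\le0}$ be admissible with $w_0=0$. Let $z$ be a point whose forward orbit $z_1=z,z_2,\dots$ is admissible; we call $z$ a \emph{label}. For $|u|<\kappa$, let $A_w(u)$ be the term $x_1$ of the orbit with $x_0=u$ whose past shadows $w$. Let $B_z(u)$ be the term $x_1$ of the orbit with $x_0=u$ whose future shadows $z$. Their graphs are an unstable and a stable arc. We have
$$A_w(u)-B_z(u)=u^2-2-z+O(\|h-Q\|).$$
Let $F_{w,z}(h)$ be the critical value of this function near $u=0$. At $h=Q$ the derivative of $F_{w,z}$ along constant functions is $1+\sum_{n\ge1}1/DQ^n(z)$, which tends to $2/3$ as $z\to-2$. So, for $h$ near $Q$ and $z$ near $-2$, the equation
$$F_{w,z}\bigl(h-\phi_{w,z}(h)\bigr)=0$$
defines a small holomorphic function $\phi_{w,z}$, and $\phi_{w,z}(h+a)=\phi_{w,z}(h)+a$. It vanishes exactly when the two arcs are tangent.

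If $z\ne z'$, then $B_z-B_{z'}$ has no zeros. Indeed, an orbit shadowing both labels would force them to have the same sequence of signs.

\begin{lem}\label{diff}
Evaluate $A$ and $B$ for the map $h_*=h-\phi_{w,z}(h)$, at the critical point $u_*$ of $A_w-B_z$. As $h\to Q$ and $z,z'\to-2$,
$$\phi_{w,z'}(h)-\phi_{w,z}(h)=(\tfrac32+o(1))(B_z-B_{z'}).$$
If $A_{w'}-A_w$ has no zeros, then also $\phi_{w',z}(h)-\phi_{w,z}(h)=(\frac32+o(1))(A_{w'}-A_w)$.
\end{lem}
\begin{proof}
The first left side equals $\phi_{w,z'}(h_*)=(\frac32+o(1))F_{w,z'}(h_*)$, and similarly for the second. In both cases we add to $A_w-B_z$, whose critical value is $0$, a small function $g$ without zeros. Let $\delta=|g(u_*)|$. By Harnack's inequality, on the disc of radius $\delta^{2/3}$ about $u_*$ we have $g=(1+o(1))g(u_*)$ and $g'=O(\delta\log(1/\delta))$. So the new critical point lies in this disc, where $A_w-B_z=O(\delta^{4/3})$. The new critical value is therefore $(1+o(1))g(u_*)$.
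\end{proof}

\subsection{Thick sets of labels}
A \emph{gap} of a compact set in $\R$ is a bounded component of its complement. The set is \emph{$\tau$-thick} if $\dist(G,G')\ge\tau\min(|G|,|G'|)$ for any two distinct gaps.

For $N\ge10$ let $\delta_N=1/(2^N-1)$. Remove from $[1/2,1]$ all intervals $2^{-n}(j-\delta_N,j+\delta_N)$ with $n\ge0$, $j\in\Z$, and call the remainder $\Sigma_N$. The fractional parts of the numbers $2^i\delta_N$ lie in $[\delta_N,(1+\delta_N)/2]$. Hence two removed intervals of generations $n\le n'$ are either nested or at distance at least $2^{-n'}/4$. For a large $M$, to be chosen, put
$$K_N=\{-2\cos(\pi2^{-M}s):s\in\Sigma_N\}.$$
The cosine contributes a distortion at most $2$, so $K_N$ is $2^{N-5}$-thick. The point $z_N^*\in K_N$ given by $s=2/3$ is interior to the convex hull, and $\dist(z_N^*,G)\ge|G|$ for every gap. Its orbit lands on the fixed point $-1$. The orbits of all points of $K_N$ avoid $(-\delta_N,\delta_N)$.

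An orbit ending at $0$ is determined by its signs, through $z_j=\pm\sqrt{2+z_{j+1}}$. Let $w^\infty$ be the backward orbit of $0$ with all signs negative. For $n\ge2$, let $w^n$ have a single positive sign, at the index $-n$. From now on $w$ is one of these orbits, unless stated otherwise. Given $z\in K_N$, $w$ and $m$, define the \emph{window orbit} $\tilde z_1,\dots,\tilde z_m=0$ as follows. Its first $\lfloor m/3\rfloor$ signs are those of $z$, its last $\lfloor m/3\rfloor$ signs are those of $w$, and the others are negative.

A point of an orbit is near $0$ exactly when the following signs are one minus and a long block of pluses. So there is $\gamma=\gamma(N)$, independent of $M$, for which all these orbits are admissible. We fix this $\gamma$.

\begin{lem}\label{ratios}
If $\epsilon_N$ is small and then $M$ is large, the following holds for $h$ in the ball $\B_N=\{\|h-Q\|<\epsilon_N\}$, for distinct $z,z',z''\in K_N$, and with $\phi_z=\phi_{w,z}(h)$.
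\begin{itemize}
\item[(i)] $|z-z'|^2\le|\phi_{z'}-\phi_z|\le|z-z'|^{1/2}$, and \eqref{harnack} holds for $\phi_{z'}-\phi_z$ with a constant depending only on $N$.
\item[(ii)] The ratios $\dfrac{\phi_{z'}-\phi_z}{\phi_{z''}-\phi_z}$ and $\dfrac{z'-z}{z''-z}$ are at spherical distance at most $2^{-N}$.
\item[(iii)] The number $\nu_N=-2-\phi_{w,z^*_N}(Q)$ satisfies $0<\nu_N+2<\epsilon_N/2$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{diff}, $\phi_{z'}-\phi_z$ has no zeros on a ball about $Q$ whose radius depends only on $\gamma$. At $Q$ it is $(\frac32+o(1))(z-z')$. Harnack's inequality gives (i). The function $(B_{z'}-B_z)/(B_{z''}-B_z)$ of $(u,h)$ omits $0,1,\infty$, and equals $(z'-z)/(z''-z)$ when $h=Q$. By Montel's theorem these functions are spherically equicontinuous at $Q$. With Lemma \ref{diff} this gives (ii). For (iii), note that $\nu_N+2=(\frac32+o(1))(z_N^*+2)$.
\end{proof}

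The proof of Lemma \ref{basin} imposes a further upper bound on $\epsilon_N$, depending only on $\gamma$. With it we fix $\epsilon_N$ and $M$ for each $N$.

\subsection{Renormalization}
\begin{prop}\label{window}
Given $N,N'$, there are $\alpha,C>0$ with the following property. For all $z\in K_N$, all $w$ and all sufficiently large $m$, uniformly in $z$ and $w$, there is a real holomorphic function $\psi$ on $\B_N$ with $|\psi-\phi_{w,z}|\le e^{-\alpha m}$. If $\psi(h_0)=0$ and $\|h-h_0\|<2e^{-Cm}$, then a chart $\chi$ conjugates $H^m$ to a H\'enon-like map $\Ren h$, holomorphic in $h$, such that:
\begin{itemize}
\item[(i)] $\|\Ren h-(x^2+\nu_{N'})\|\le e^{-\alpha m}$ and $b(\Ren h)\le2b(h)^m$. If the Jacobian of $h$ has no zeros, neither has that of $\Ren h$.
\item[(ii)] The function $\phi'=\phi_{w^\infty,z_{N'}^*}$ satisfies $\phi'(\Ren h_0)=0$ and $d(\phi'\circ\Ren)(h_0)=\sigma\,d\psi(h_0)$, with $|\sigma|\ge1$.
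\item[(iii)] For $0\le j<m$, the map $H^j\circ\chi=(x_{j+1},x_j)$ sends $\D_3^2$ into itself, with derivative at most $e^{-\alpha m}$. Along these orbits $|x_j|<\gamma/2$ for $j=0,m$, and $|x_j|>\gamma/2$ for $0<j<m$.
\end{itemize}
\end{prop}
\begin{proof}
We let $\alpha$ decrease and $C$ increase finitely many times. Shadow the window orbit with $x_0=u$ and $x_m=v$, and put $B(u,v)=x_1$ and $A(u,v)=h(v,x_{m-1})$. This is an implicit form of $H^m$, with the two coordinates interchanged. As $(x_0,x_1)$ determines the orbit, $B(u,\cdot)$ is injective, and $|\partial_2B|\ge\|DH^{m-1}\|^{-1}\ge7^{-m}$.

The window orbit coincides with $w$ on its last third. On its first sixth it is exponentially close to the orbit of $z$. So \eqref{compare} gives
$$|A(u,v)-A_w(v)|+|B(u,v)-B_z(u)|\le e^{-\alpha m}.$$
The Jacobian of $H^m$ is exponentially small too. Apply Lemma \ref{rescale} to the family $a\mapsto h+a$ with $P=A_w-B_z$, after moving the origin to $(u,a)=(u_*,-\phi_{w,z}(h))$. We obtain
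$$\Ren(h+e(\nu,h))=x^2+\nu+\eps(\nu,h),$$
with $|e+\phi_{w,z}|\le e^{-\alpha m}$, $\|\eps\|\le e^{-\alpha m}$ and $e^{-Cm}\le|\partial_\nu e|\le e^{-\alpha m}$. By its construction, $\Ren(h+a)$ depends only on the function $h+a$.

The equation $\phi'(x^2+\nu+\eps(\nu,h))=0$ has a simple root $\nu(h)$, exponentially close to $\nu_{N'}$. Put $\psi(h)=-e(\nu(h),h)$, so that $\psi(h+a)=\psi(h)+a$. If $\|h-h_0\|<2e^{-Cm}$ with $C$ large, then $|\psi(h)|$ is exponentially smaller than $|\partial_\nu e|$. So $e(\nu,h)=0$ for some $\nu$ exponentially close to $\nu(h)$. This defines $\Ren h$ and proves (i).

The functions $\phi'\circ\Ren$ and $\psi$ vanish on the same smooth hypersurface, so their differentials are proportional. Differentiating along constants gives $\sigma=(1+o(1))/\partial_\nu e$, which proves (ii). Finally, (iii) follows from Lemma \ref{shadow} and $|\ell|\le e^{-\alpha m}$.
\end{proof}

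\subsection{The basin of a renormalization}
Let $\eta=\nu_N+2$ and $\V=[-2+\eta/2,2-\eta/2]^2$. If $h$ is real and close enough to $x^2+\nu_N$, then $H(\V)\subset\V$ and $H^2(\V)\subset\operatorname{int}\V$.

\begin{lem}\label{basin}
In Proposition \ref{window} let $N'=N$. There is $C_1$ such that the following holds for large $m$. Suppose $h$ is real and close enough to $x^2+\nu_N$, that $\|h-h_0\|<e^{-Cm}$, and that $0<|\partial_yh|\le e^{-C_1m}$. Then $\chi(\V)\subset\V$, and almost every orbit in $\V$ enters $\chi(\V)$.
\end{lem}
\begin{proof}
Let $g(x)=h(x,0)$ and $b=b(h)$. Proposition \ref{window} applies to $g$ as well. The charts of $g$ and $h$, and their orbits of length $m$, differ by at most $be^{O(m)}$. For large $C_1$ this is negligible compared with $|\ell|^4$. Let $c,\rho,\ell$ refer to $g$. Then $c$ is the critical point of $g$ and $\ell=2\rho/g''(c)$.

The set $\chi(\V)$ is exponentially close to $(g(c),c)$, so it lies in $\V$. If $x_0=c+\ell X$ with $|X|\le1$, then $(g(x_0),x_0)$ has coordinates $(\Ren g(X),X)$ in the chart of $g$. This point lies in $\V$, at a definite distance from the boundary. Hence every orbit of $H$ in $\V$ with $|x_0-c|\le|\ell|$ enters $\chi(\V)$. It remains to show that the compact forward invariant set
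$$\Lambda=\{(x_0,x_{-1})\in\V:|x_j-c|\ge|\ell|\text{ for all }j\ge0\}$$
has zero area.

\emph{Claim. If $|x|\le2$ and $|x-c|\ge|\ell|$, then $|Dg^n(x)|\ge3/2$ for some $n\le m$.}

Put $c_n=g^n(c)$. For $1\le n\le m$, Lemma \ref{shadow} provides an inverse branch of $g^{n-1}$, univalent on the disc of radius $\kappa$ about $\tilde z_n$, which takes $c_n$ to $c_1$. The shadowing orbit depends holomorphically on $(g,x_m)$, so $|c_n-\tilde z_n|\le\kappa/2$ if $\epsilon_N$ is small. By Koebe's theorem there is $\kappa_1(\gamma)\ll\kappa$ such that these branches have distortion at most $1.01$ within distance $5\kappa_1$ of $c_n$.

Suppose first that $|x-c|\le\kappa_1/2$. Then $|g'(x)|\ge1.9|x-c|$ and $|g(x)-c_1|\le1.1|x-c|^2$. If $|g^n(x)-c_n|$ exceeds $\kappa_1$ for some $1\le n\le m$, take the first such $n$. The distance is then at most $5\kappa_1$, and
$$|Dg^n(x)|\ge1.9|x-c|\cdot\frac{0.99\,\kappa_1}{1.1|x-c|^2}\ge3.$$
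Otherwise $|Dg^m(x)|\ge1.9|\ell|\cdot0.99/|\rho|\ge3/2$.

Suppose next that $|x-c|>\kappa_1/2$. Each $x\in[-2,2]\setminus\{0\}$ has an iterate with $|DQ^n(x)|\ge2$. Indeed, take $n=1$ if $|x|\ge1$. Otherwise take the first return to $[-1,1]$ and use $|DQ^n(x)|^2=4^n(4-Q^n(x)^2)/(4-x^2)$. By compactness the claim holds with bounded $n$, once $\epsilon_N$ is small in terms of $\kappa_1$. The claim is proved.

On $\Lambda$ we have $|\partial_xh|\ge|\ell|$. Since $b\ll|\ell|^4$, the cones $|\dot y|\le4|\dot x|/|\ell|$ are strictly invariant near $\Lambda$. For a vector in such a cone, each step multiplies $\dot x$ by $\partial_xh+O(b/|\ell|)$. By the claim these vectors are uniformly expanded. Curves tangent to the cones are graphs over $x$. Under one iteration, a bound $\Gamma$ for their second derivative becomes $O(|\ell|^{-5})+O(b|\ell|^{-3})\Gamma$, so it stays bounded. Hence iterates of horizontal segments have bounded distortion while they remain near $\Lambda$.

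If $\Lambda$ had positive area, it would have a density point on some horizontal line. Iterate shorter and shorter segments about this point until they reach a fixed small length, and pass to a limit. The limit is a graph tangent to the cones and contained in $\Lambda$. All its iterates are graphs in $\Lambda$, and the lengths of their projections tend to infinity. This is impossible.
\end{proof}

\section{Coexistence of infinitely many attractors}
In this section we prove Theorem C. Restricting the family to two-dimensional slices, it suffices to show the following.

\begin{theo}\label{infinite}
Consider an unfolding with two parameters, and suppose $\partial_t(\lambda\mu)\ne0$ at $(0,t_0)$. Then $(0,t_0)$ is a limit of parameters with infinitely many period doubling Cantor attractors.
\end{theo}

We first prove a lemma on thick sets and a transversality estimate. We then describe two operations on parameters, and conclude by iterating them.

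\subsection{Intersections of thick sets}
\begin{lem}\label{thick}
There is an absolute constant $c_0>0$ with the following property. Let $L_1,\dots,L_l$ be compact sets whose convex hulls contain $[-1,1]$. Let $L_i$ be $\tau_i$-thick, with $\tau_i\ge2$ and $\sum(\log_2\tau_i)^{-1/2}\le c_0$. Put $j_0=\lceil\max\log_2\tau_i\rceil$. Suppose each $L_i$ contains a point $s_i$ with $|s_i|\le2^{-j_0}$ and $|G|\le3\dist(s_i,G)$ for all its gaps. Then there is $s\in[-1,1]\cap\bigcap L_i$ such that
$$\dist(s,G)\ge\min(2^{-j_0},3|G|)$$
for every gap of every $L_i$.
\end{lem}
\begin{proof}
For an interval $I$, let $3I$ be the concentric interval of triple length. Let $g_i(I)$ be the largest value of $|G|/|I|$ over the gaps of $L_i$ meeting $3I$, or $0$ if there are none. Call $I$ \emph{good} if $\sum\sqrt{g_i(I)}\le1/20$.

We first find a good interval among $I_j=[-2^{-j},2^{-j}]$, $2\le j\le j_0$. Put $\theta_i=(\log_2\tau_i)^{-2}$, and call $j$ bad for $i$ if $g_i(I_j)>\theta_i$. A gap responsible for this satisfies $\theta_i<|G|/|I_j|\le6$, so it accounts for $O(\log\log\tau_i)$ indices. If distinct gaps account for $j\le j'$, thickness gives $3|I_j|\ge\tau_i\theta_i|I_{j'}|$. So only $O(j_0/\log\tau_i)$ gaps occur, and $O(j_0(\log\tau_i)^{-1/2})$ indices are bad for $i$. For small $c_0$ some index is bad for no $i$. Its interval is good.

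Next cut a good interval $I$ into $100$ equal pieces $I'$. The largest gap of $L_i$ meeting $3I$ has length at most $|I|/400$, so it meets $3I'$ for at most five pieces. Every other gap meeting $3I$ has length at most $3|I|/\tau_i$. The average of $\sqrt{g_i(I')}$ is thus at most $\frac12\sqrt{g_i(I)}+18\tau_i^{-1/2}$. For small $c_0$ some piece is good.

We obtain nested good intervals $I^0\supset I^1\supset\cdots$, shrinking to a point $s$. A gap which misses $3I^0$ is at distance at least $2^{-j_0}$ from $s$. For any other gap there is a last $n$ for which it meets $3I^n$. Then $\dist(s,G)\ge|I^{n+1}|\ge4|G|$.
\end{proof}

\subsection{Transversality}
Fix $N_0$ with $3(N_0-6)^{-1/2}\le c_0$, and put $N_i=4^iN_0$. Take a large $n_0$ as in the last assertion of Proposition \ref{strip}. We use $\omega=(\nu,t)$ as parameter and put
$$h^0_\omega=x^2+\nu+\eps_{n_0}(\nu,t).$$
Let $\Omega$ be a small complex ball about $(\nu_{N_0},t_0)$, independent of $n_0$. We choose it so that $h^0$ maps the ball of twice the radius into $\B_{N_0}$, and so that $|\lambda\mu|<1$ and $\partial_t(\lambda\mu)\ne0$ for the corresponding values of $t$ in the closure of that ball.

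\begin{lem}\label{trans}
If $n_0$ is large, there is $C$ such that the following holds for all $n\ge2$ and $z,z'\in K_{N_0}$. Put $\varphi=\phi_{w^\infty,z}\circ h^0$.
\begin{itemize}
\item[(i)] On $\Omega$, the function $E=\phi_{w^n,z}\circ h^0-\varphi$ satisfies $e^{-Cn}\le|E|\le e^{-n}$.
\item[(ii)] If $\varphi$ and $\varphi'=\phi_{w^n,z'}\circ h^0$ both vanish at a real point of $\Omega$, then $|d\varphi\wedge d\varphi'|\ge e^{-Cn}$ there.
\end{itemize}
\end{lem}
\begin{proof}
In this proof $o(1)$ refers to $n_0\to\infty$. Let $b=\partial_yh^0(0,0)$. By \eqref{jac}, $\partial_yh^0=(1+o(1))b$. Take the two orbits with $x_0=u$ which shadow $w^n$ and $w^\infty$, and let $d_j$ be their difference. Then $d_0=0$, $|d_{-n}|\asymp1$, and
$$d_{j+1}=p_jd_j+q_jd_{j-1},\qquad q_j=(1+o(1))b.$$
For $-n<j<0$ the coefficient $p_j$ is close to $2w_j^\infty$, so $1\le|p_j|\le3$. Descending induction from $j=0$ gives $d_j=R_jd_{j-1}$, with $R_0=0$ and $R_j=q_j/(R_{j+1}-p_j)$. Hence
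$$|A_{w^n}-A_{w^\infty}|=|q_0R_{-1}\cdots R_{-n+1}d_{-n}|=|b|^ne^{O(n)}.$$
By Lemma \ref{diff} and \eqref{jac}, uniformly in $n$ on the doubled ball,
\begin{equation}\label{logE}
\frac{\log|E|}{nn_0}=\log|\lambda\mu|(0,t)+o(1).
\end{equation}
This proves (i).

We have $\varphi=\nu+2+\phi_{w^\infty,z}(Q+\eps_{n_0})$. So $\partial_\nu\varphi=1+o(1)$, and $\ker d\varphi$ is spanned by a vector $v=(o(1),1)$. In particular $\|\partial_vh^0\|=o(1)$. Both $\log|E|$ and $\log|\lambda\mu|$ are pluriharmonic, so \eqref{logE} can be differentiated. It gives $|\partial_vE/E|\ge c_1nn_0$, with $c_1>0$ independent of $n$ and $n_0$.

Put $E'=(\phi_{w^n,z}-\phi_{w^n,z'})\circ h^0$, so that $\varphi'-\varphi=E-E'$. At the given point $E'=E\ne0$. By Lemma \ref{ratios}(i),
$$|\partial_vE'/E'|\le O(1)\log(1/|E|)\,\|\partial_vh^0\|=o(nn_0).$$
Therefore $|\partial_v\varphi'|=|\partial_v(E-E')|\ge2|E|$, and (ii) follows.
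\end{proof}

From now on $n_0$ is fixed.

\subsection{Configurations}
\begin{defin}
An \emph{$r$-configuration} at $\omega\in\R^2$ is a finite list of \emph{marks} $(N,h^i,w_i,z_i)$. The \emph{type} $N$ of a mark is one of $N_0,N_1,\dots$. The type $N_0$ occurs at most twice, and each other type at most once. The family $h^i$ is a real holomorphic map from the complex ball $B(\omega,r)$ into $\B_N$, and $z_i\in K_N$. With $\varphi_i=\phi_{w_i,z_i}\circ h^i$ we require:
\begin{itemize}
\item[$(c1)$] $\varphi_i(\omega)=0$;
\item[$(c2)$] $|d\varphi_i|\ge r$ and $|d\varphi_i\wedge d\varphi_j|\ge r$ at $\omega$, for $i\ne j$;
\item[$(c3)$] $\dist(z_i,G)\ge\min(r,|G|)$ for every component $G$ of $\R\setminus K_N$.
\end{itemize}
\end{defin}

An $r$-configuration is also an $r'$-configuration for $r'<r$. In the next three lemmas $r$ is small and $C$ is large, in a way that depends only on the types involved and on $n_0$. Since $|\varphi_i|<1$, on $B(\omega,r/2)$ its first derivatives are at most $2/r$ and its second derivatives are $O(r^{-2})$.

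\begin{lem}\label{slide}
Consider marks which satisfy $(c3)$ and $|\varphi_i(\omega)|\le r^{600}$. Let $v$ be a real unit vector with $|d\varphi_i(v)|\ge r^3$ at $\omega$ for all $i$. Let $\Gamma:[-r^{20},r^{20}]\to\R^2$ be a $C^1$ curve with $|\Gamma(0)-\omega|\le r^{600}$ and $|\Gamma'-v|\le r^{10}$. Then there are a point $\omega'$ on $\Gamma$ and labels $z_i'$ such that, with $\varphi_i'=\phi_{w_i,z_i'}\circ h^i$,
$$|\omega'-\omega|\le r^{200},\qquad\varphi_i'(\omega')=0,\qquad|d\varphi_i'(\omega')-d\varphi_i(\omega)|\le r^{40}.$$
The new labels satisfy $(c3)$ with $r^{610}$ in place of $r$.
\end{lem}
\begin{proof}
Fix $i$, of type $N$, and let $Z_i=\{z\in K_N:|z-z_i|\le r^{100}\}$. For $z\in Z_i$ put $\varphi_{i,z}=\phi_{w_i,z}\circ h^i$. By Lemma \ref{ratios}(i), $|\varphi_{i,z}-\varphi_i|\le r^{50}$ on $B(\omega,r)$. So the differentials differ by at most $2r^{49}$ on the half ball, and
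$$(\varphi_{i,z}\circ\Gamma)'=(1+O(r))\,d\varphi_i(v).$$
Hence $\varphi_{i,z}\circ\Gamma$ has a unique zero $s_i(z)$, and $|s_i(z_i)|\le r^{595}$. The mean value theorem gives
$$s_i(z')-s_i(z)=-(1+O(r))\,\frac{(\varphi_{i,z'}-\varphi_{i,z})(\Gamma(s_i(z)))}{d\varphi_i(v)}.$$
By Lemma \ref{ratios}, $s_i$ is strictly monotone and
\begin{equation}\label{holder}
r^2|z-z'|^2\le|s_i(z')-s_i(z)|\le r^{-4}|z-z'|^{1/2}.
\end{equation}
Moreover $s_i$ changes each ratio $(z'-z)/(z''-z)$ by at most $2^{1-N}$ in the spherical metric.

Apply this with $z,z'$ the endpoints of a gap, $z$ being the one nearer to $z''$. We find that $s_i(Z_i)$ is $2^{N-6}$-thick and, by $(c3)$, that $|G|\le3\dist(s_i(z_i),G)$ for all its gaps. By $(c3)$ again, $Z_i$ has points at distance at least $r^{100}/2$ on both sides of $z_i$. So, by \eqref{holder}, the convex hull of $s_i(Z_i)$ contains $[-r^{300},r^{300}]$.

The choice of the types now allows us to apply Lemma \ref{thick} to the sets $r^{-300}s_i(Z_i)$. We get a common value $s=s_i(z_i')$ with $|s|\le r^{300}$ and $\dist(s,G)\ge\min(r^{301},3|G|)$ for all gaps of all $s_i(Z_i)$. Put $\omega'=\Gamma(s)$.

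By \eqref{holder} and the estimate on ratios, a gap $G$ of $Z_i$ is at distance at least $\min(r^{610},|G|)$ from $z_i'$. Since $|z_i'-z_i|\le r^{140}$, the other components of $\R\setminus K_N$ are at distance at least $r^{101}$. The bound on the differentials follows from the estimates above.
\end{proof}

\begin{lem}[Renormalizing a mark]\label{move1}
Take an $r$-configuration at $\omega$ and a mark $i$. Let $N'$ be its type, or an unused type. There is an $r^C$-configuration at a point $\omega'$, with $|\omega'-\omega|\le r^{200}$, in which this mark is replaced by
$$(N',\Ren h^i,w^\infty,z^*_{N'}),$$
and the other marks change only their labels. The period $m$ of $\Ren$ is a power of two, and $\log(1/r)\le m\le C\log(1/r)$. On the new ball, $h^i$ stays within the distance from $h_0=h^i_{\omega'}$ required in Lemma \ref{basin}.
\end{lem}
\begin{proof}
Take the least power of two $m\ge\log(1/r)$ with $e^{-\alpha m}\le r^{610}$. Let $\psi$ be given by Proposition \ref{window} for $w_i$ and $z_i$. Let $v$ be a unit vector in $\ker d\varphi_i$ at $\omega$. By $(c2)$, $|d\varphi_j(v)|\ge r^2/2$ for $j\ne i$.

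We have $|\psi\circ h^i-\varphi_i|\le r^{610}$ and $|d\varphi_i|\ge r$. So the implicit function theorem gives a curve $\Gamma\subset\{\psi\circ h^i=0\}$ as in Lemma \ref{slide}. Apply that lemma to the marks $j\ne i$. At $\omega'$ the differential of $\psi\circ h^i$ is within $r^{40}$ of $d\varphi_i(\omega)$. By Proposition \ref{window}(ii), the new mark satisfies $(c1)$, and $(c2)$ holds with $r/2$. The label $z^*_{N'}$ satisfies $(c3)$. Finally, $h^i$ is $O(1/r)$-Lipschitz and $m=O(\log(1/r))$. Hence, for large $C$, $h^i$ maps $B(\omega',r^C)$ into the required ball, on which $\Ren$ takes values in $\B_{N'}$.
\end{proof}

\begin{lem}[Adding a mark]\label{move2}
Take an $r$-configuration at $\omega$, with $B(\omega,r)\subset\Omega$, whose only mark of type $N_0$ is $(N_0,h^0,w^\infty,z_0)$. There is an $r^C$-configuration at a point $\omega'$, with $|\omega'-\omega|\le r^{200}$, which has an additional mark $(N_0,h^0,w^n,z)$. The old marks change only their labels.
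\end{lem}
\begin{proof}
Let $n=\lceil600\log(1/r)\rceil$, and add the mark $(N_0,h^0,w^n,z_0)$. By Lemma \ref{trans}(i), its function is $r^{600}$-close to $\varphi_0$. Choose a direction $v$ which makes an angle at least $\sqrt r$ with every $\ker d\varphi_i$. Apply Lemma \ref{slide} to all the marks and to the straight line through $\omega$ in this direction. Condition $(c2)$ for the two marks of type $N_0$ is Lemma \ref{trans}(ii). For all other pairs it is inherited from the old configuration.
\end{proof}

\subsection{Proof of Theorem \ref{infinite}}
Let $2\le C_1'\le C_2'\le\cdots$ be such that $C_k'$ can serve as $C$ in Lemmas \ref{move1} and \ref{move2} for the types $N_0,\dots,N_k$. Choose a decreasing sequence $r_k$ such that these lemmas apply for $r\le r_k$, and
$$\log(1/r_k)\ge(C'_{k+1})^{2k+8}.$$
Start at the parameter $(\nu,t_0)\in\Omega$ where $\phi_{w^\infty,z^*_{N_0}}\circ h^0$ vanishes. For small $r\le r_1$, the single mark $(N_0,h^0,w^\infty,z_{N_0}^*)$ is an $r$-configuration there. We call it mark $0$.

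At the beginning of step $k\ge1$ we have marks $0,\dots,k-1$, and $r\le r_k$. Add a mark by Lemma \ref{move2}, and renormalize it with $N'=N_k$. The result is mark $k$. Then renormalize the marks $1,\dots,k$ in turn, keeping their types. Repeat this round, at least once, until $r\le r_{k+1}$. Each operation of step $k$ replaces $r$ by $r^{C_k'}$.

Each operation moves the parameter by at most $r^{200}$. So the parameters converge to a point $\omega_\infty$ which lies in the balls of all the configurations.

Fix $i\ge1$. At $\omega_\infty$, mark $i$ gives a sequence of renormalizations $h_1,h_2,\dots$ of $h^0$, with charts $\chi_s$ and periods $m_s\to\infty$ which are powers of two. Suppose $h_{s+1}$ is created in step $k$. Then $h_s$ was created in step $k$ or $k-1$, at most $k+2$ operations earlier. Hence, for large $s$,
$$m_{s+1}\le(C_k')^{k+3}m_s\le m_s^{3/2}.$$
By Proposition \ref{window}(i), $h_s\to x^2+\nu_{N_i}$ and the Jacobians have no zeros. Moreover, for large $s$,
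$$\log(1/b(h_s))\ge\tfrac12m_sm_{s-1}\ge\tfrac12m_s^{5/3}\ge\tfrac12m_{s+1}^{10/9}.$$
So Lemma \ref{basin} applies to $h_s$, with the period $m_{s+1}$, for all $s\ge s_0$.

Let $H$ be the H\'enon-like map of $h^0_{\omega_\infty}$. For $s\ge s_0$ put $\V_s=\chi_1\circ\dots\circ\chi_s(\V)$ and $\pi_s=m_1\cdots m_s$. The sets $\V_s$ are nested, and $H^{\pi_s}(\V_s)\subset\V_s$. For $0\le j<\pi_s$, the set $H^j(\V_s)$ is the image of $\V$ under a composition of $s$ of the contractions in Proposition \ref{window}(iii). So the diameters of these sets tend to $0$. For fixed $s$ they are pairwise disjoint, because at each level the times at which $|x|<\gamma/2$ identify the piece. Therefore
$$\mathcal A_i=\bigcap_{s\ge s_0}\ \bigcup_{0\le j<\pi_s}H^j(\V_s)$$
is a Cantor set. Since the $\pi_s$ are powers of two, $H|\mathcal A_i$ is conjugate to the $2$-adic adding machine.

Preimages of null sets are null, because the Jacobians have no zeros. By Lemma \ref{basin}, almost every orbit which enters $\V_{s_0}$ enters every $\V_s$, and so has $\mathcal A_i$ as its $\omega$-limit set. As $\mathcal A_i\cap\V_{s_0}$ lies in the interior of $\V_{s_0}$, all orbits starting near $\mathcal A_i$ enter $\V_{s_0}$. Thus $\mathcal A_i$ is a period doubling Cantor attractor.

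Orbits in $\mathcal A_i$ visit $\{|x|<\gamma(N_0)/2\}$ exactly once every $m_1$ iterates, and $m_1\to\infty$ as $i\to\infty$. So infinitely many of the $\mathcal A_i$ are distinct. By Proposition \ref{strip} they give distinct attractors of $f_{a,t}$. The parameter $(a,t)$ is as close to $(0,t_0)$ as we wish, if $n_0$ is large and the initial $r$ is small. \qed

\section{Laminations of multiple attractors}
Throughout this section $p\to p$. The transversal homoclinic orbit generates a horseshoe, whose periodic orbits are homoclinically related to $p$. A \emph{modulus} is a function of the parameters of the form
$$\log|\lambda(q)|\qquad\text{or}\qquad\frac{\log|\lambda(q)|}{\log|\mu(q')|},$$
where $q$ and $q'$ are homoclinically related to $p$.

\begin{theo}\label{lamination}
Consider an unfolding with $\Delta=I_1\times\dots\times I_{D-1}$, and let $1\le k\le D$. Suppose the coordinates $t_1,\dots,t_{k-1}$ are restrictions of moduli to $T$. If $t_j^*\in\operatorname{int}I_j$ for $j<k$, then
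$$\{a=0,\ t_1=t_1^*,\ \dots,\ t_{k-1}=t^*_{k-1}\}$$
is a $C^1$ limit of real-analytic graphs over $I_k\times\dots\times I_{D-1}$, disjoint from $T$, along each of which $k$ distinct Feigenbaum attractors persist. Each graph is a transversal intersection of $k$ hypersurfaces, one for each attractor.
\end{theo}

Theorem A is a consequence. The differential of any eigenvalue of $q$ is a combination of the differentials of $\log|\lambda(q)|$ and $\log|\lambda(q)|/\log|\mu(q)|$. So $k-1$ independent eigenvalues give $k-1$ independent moduli, which we take as coordinates on $T$. Choose graphs one after the other, each closer to $T$ than all the previous ones, so that they approximate a dense set of level sets. They are disjoint and accumulate only on $T$, and their union is the lamination.

We prove Theorem \ref{lamination} after two lemmas. The first produces a saddle whose unstable eigenvalue is almost constant.

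\begin{lem}\label{four}
In an unfolding, $T$ is a $C^1$ limit of graphs $T'$ over $\Delta$ along which the family unfolds a tangency from $p$ to a saddle $\xi$ with $\xi\to p$. The restrictions $\mu(\xi)|T'$ tend to $4$ in $C^1$.
\end{lem}
\begin{proof}
Let $q$ be the periodic orbit of the horseshoe which makes one excursion and then stays for $l$ iterates near $p$. For large $l$ it is dissipative. Consider the orbits homoclinic to $q$ in which one stay has length $l+2$ or $l-2$ instead. By Lemma \ref{local} they lie on opposite sides of $q$, along both invariant manifolds. So all four branches of $q$ carry transversal homoclinic points.

By Lemma \ref{secondary} we may assume that the tangency goes from $q$ to $q$. Use the coordinates $(u,y)$ of Proposition \ref{strip}, and fix a small $\theta>0$. Both tangent curves are accumulated from both sides by arcs of the corresponding invariant manifolds of $q$. Hence, on each of the intervals $(0,\theta/2)$ and $(-\theta/2,0)$, an arc of $W^s(q)$ crosses the parabola $y=P(u)$ transversally, and an arc of $W^u(q)$ crosses the axis $y=0$ transversally. Fix these four arcs.

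Take $n$ large and $\nu$ near $-2$ in Proposition \ref{strip}. The return map has saddles $\xi_+$ near $(2,2)$ and $\xi_-$ near $(-1,-1)$. Let $s\in\{+,-\}$ be the sign of its Jacobian. We claim that $\xi_+\to q$ and $q\to\xi_s$.

Consider real solutions of \eqref{rec} in the large domain $|u_j-c|\le\theta$, in the variables $X_j=(u_j-c)/\ell$. By \eqref{AB}, in this domain $\partial_2B=\rho(1+O(\theta))$, $\partial_1A=o(\rho)$, and
$$\partial_2\Phi=2\beta(u_0-c)(1+O(\theta))+O(\theta\rho).$$
So along solutions
$$dX_1=\Theta\,dX_0-\tilde J\,dX_{-1},\qquad\Theta=(2+O(\theta))X_0+O(\theta),$$
where $\tilde J=o(1)$ has the sign $s$.

Take a graph $X_{-1}=w(X_0)$ with $|w'|\le1$, which starts at $\xi_+$ and extends towards increasing $X_0$. On it $dX_1/dX_0\ge3$. So its image is a graph of the same kind, at least three times as long, until it reaches the boundary of the domain. Hence $W^u(\xi_+)$ contains an arc $y=A(w(u),u)$, with $w$ now written in the unscaled variables, over an interval from a point near $0$ to $c\pm\theta$. For large $n$ this arc is $C^1$-close to half of the parabola, so $\xi_+\to q$.

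Similarly, take a graph $X_1=w(X_0)$ with $|w'|\le1/2$, which starts at $\xi_s$ and extends in the direction $s$. On it $s\Theta\ge3/2$, so $dX_{-1}/dX_0=(\Theta-w')/\tilde J$ is positive and large. Its preimage is a longer graph of the same kind. Hence $W^s(\xi_s)$ contains an arc $y=B(u,w(u))$ which is $C^1$-close to half of the axis, so $q\to\xi_s$. This proves the claim.

Now let $w$ be the backward orbit of $0$ under $Q$ with all signs equal to $s$. The equation $\phi_{w,-2}(x^2+\nu+\eps_n)=0$ defines a graph $\nu=-2+o(1)$. Along it the family unfolds a tangency from $\xi_s$ to $\xi_+$, and $\mu(\xi_+)=4+o(1)$. These estimates hold for $t$ in a fixed complex neighborhood of $\Delta$, hence in $C^1$. Since $p\to\xi_s$ and $\xi_+\to p$, Lemma \ref{secondary} completes the proof, with $\xi=\xi_+$.
\end{proof}

\begin{lem}\label{split}
Consider an unfolding and a modulus $\psi$. Let $S\subset T\cap\{\psi=\psi^*\}$ be a graph over $I_2\times\dots\times I_{D-1}$ with values in $\operatorname{int}I_1$, on which $\partial\psi/\partial t_1\ne0$. Then $S$ is a $C^1$ limit of real-analytic graphs along which $p$ has two quadratic homoclinic tangencies, whose splitting functions have independent differentials.
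\end{lem}
\begin{proof}
If $\psi=\log|\lambda(q)|$, pass to a graph $T'$ from Lemma \ref{four} and put $q'=\xi$. Replace $\psi$ by $\log|\lambda(q)|/\log|\mu(q')|$, and $\psi^*$ by $\psi^*/\log4$. This moves $S$ arbitrarily little in $C^1$. So in all cases $\psi$ is a ratio of this form, there is a tangency from $p$ to $p$ or to $q'$, and $q'\to p$. By Lemma \ref{secondary} we may assume that the tangency goes from $q$ to $q'$.

Write $\lambda=\lambda(q)$ and $\mu=\mu(q')$. Since $p\to q$ and $q'\to p$, Lemma \ref{secondary} gives homoclinic tangencies of $p$ with splitting functions $a_{m,n}$. Let $m,n\to\infty$ through even integers, with $n/m\to-\psi^*>0$. For $i=\pm1$,
$$a_{m+2i,n+2}-a_{m,n}=\lambda^m\bigl(U(\lambda^{2i}-1)+o(1)\bigr)+\mu^{-n}\bigl(V(\mu^{-2}-1)+o(1)\bigr).$$
Choose $i$ so that the two brackets have opposite signs. The difference then has the form $\mu^{-n}g\cdot(e^\Psi-1)$, where $g\ne0$ and $\Psi=m\log|\lambda|+n\log|\mu|+O(1)$, with the last term bounded in $C^1$. Now
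$$\frac{\Psi}{m\log|\mu|}=\psi+\frac nm+O(1/m)\longrightarrow\psi-\psi^*,\qquad a_{m,n}\longrightarrow a,$$
both in $C^1$. The implicit function theorem gives the required graphs.
\end{proof}

\noindent\emph{Proof of Theorem \ref{lamination}.}
We construct real-analytic graphs $Y_j$ over $I_j\times\dots\times I_{D-1}$, for $j=1,\dots,k$. Each $Y_j$ will be as $C^1$-close as we wish to
$$\{a=0,\ t_1=t_1^*,\ \dots,\ t_{j-1}=t_{j-1}^*\}.$$
Along it $p$ will have $j$ quadratic homoclinic tangencies, with independent splitting functions $a_1,\dots,a_j$.

For $Y_1$ take the locus $a+\mu^{-n}(V+o(1))=0$ from Lemma \ref{secondary}. It is disjoint from $T$. Given $Y_j$ with $j<k$, restrict the family to $\{a_1=\dots=a_{j-1}=0\}$. Near $Y_j$ this is an unfolding with parameters $(a_j,t_j,\dots,t_{D-1})$ and tangency locus $Y_j$. On $Y_j$ the $j$-th modulus is $C^1$-close to $t_j$. Lemma \ref{split} replaces the last tangency by two, and gives $Y_{j+1}$.

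Near $Y_k$ the functions $(a_1,\dots,a_k,t_k,\dots,t_{D-1})$ are coordinates. By Corollary \ref{PDsurf}, each hypersurface $\{a_j=0\}$ is a $C^1$ limit of hypersurfaces carrying a Feigenbaum attractor. Choose these in turn, so that each attractor comes closer to $p$ than the previous ones. The attractors are then distinct. The $k$ hypersurfaces meet transversally, in a real-analytic graph close to $Y_k$. All approximations can be taken so fine that this graph, like $Y_1$, misses $T$. \qed

\section{The H\'enon family and other polynomial families}
\begin{theo}\label{henon}
There is $b_0>0$ such that, for a dense set of $b\in(-b_0,b_0)$, some map $(x,y)\mapsto(x^2+a-by,x)$ has infinitely many period doubling Cantor attractors.
\end{theo}
\begin{proof}
For small $b$, the equation $\phi_{w^\infty,z_N^*}(x^2+a-by)=0$ defines a graph $a=a(b)$. Both $w^\infty$ and the orbit of $z_N^*$ converge to $-1$. So for $b\ne0$ the family unfolds along this graph a homoclinic tangency of the fixed point near $(-1,-1)$. Since $\lambda\mu=b$, Theorem \ref{infinite} applies.
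\end{proof}

This fixed point also has a transversal homoclinic orbit, namely the one shadowing the orbit of $Q$ with a single positive sign. Both connections survive the addition of small polynomial terms. So unfoldings as in Theorem B exist in every degree.

Let $\mathrm{Poly}_d$ be the space of polynomial maps of $\R^2$ of degree at most $d$. Let $\mathrm{Hen}_d$ be the space of maps $(P(x)-by,x)$ with $\deg P=d$ and $b\ne0$. Put $k_d=(d+1)(d+2)-6$ in the first case, and $k_d=d$ in the second. We use two results on complex polynomial maps.
\begin{itemize}
\item[-] On the space of regular polynomial endomorphisms of $\mathbb C^2$ of degree $d$, any $(d+1)(d+2)-6$ eigenvalue functions belonging to distinct cycles of periods at least $4$ are algebraically independent \cite[Theorem 1.1]{GT}.
\item[-] On the space of polynomials of degree $d\ge3$ in one variable, the multipliers of any $d-1$ distinct cycles are algebraically independent \cite{Go}. For $d=2$ this says only that a multiplier is not constant, which is elementary.
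\end{itemize}

\begin{theo}\label{poly}
Consider an unfolding formed by an open subset of $\mathrm{Poly}_d$ or of $\mathrm{Hen}_d$, with $d\ge2$ and $p\to p$. Let $1\le k\le k_d$. There is a codimension $k$ lamination with real-analytic leaves, along which $k$ Feigenbaum attractors persist, and whose closure contains $T$. Moreover, there is a proper analytic subset $Z$ of parameter space such that the conclusion of Theorem A holds near every point of $T\setminus Z$.
\end{theo}
\begin{proof}
We first find eigenvalues of saddles in the horseshoe whose differentials have rank at least $k_d$ outside a proper analytic set $Z$. In $\mathrm{Poly}_d$, take the stable eigenvalues of $k_d$ distinct cycles of large period. Regular maps are Zariski open and dense, so the first result applies.

In $\mathrm{Hen}_d$, take $d-1$ distinct cycles. The system $x_{j+1}+bx_{j-1}=P(x_j)$, $j\in\Z/n\Z$, has $d^n$ complex solutions with multiplicity, for every $b$. They are simple when $b=0$ and $P$ is generic. So our cycles can be continued analytically to distinct cycles of such a $P$, and their traces become its multipliers. By the second result, $b$ and the $d-1$ traces have independent differentials at generic points. All of them are functions of the eigenvalues.

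On any hypersurface, outside $Z$, these eigenvalues have rank at least $k_d-1$. So Theorem A applies at every point of $T\setminus Z$. If $T\not\subset Z$, such points are dense in $T$.

If $T\subset Z$, use the tangency loci $a+\mu^{-n}(V+o(1))=0$ of Lemma \ref{secondary}. A non-zero analytic function has the form $a^jg$, with $g$ not identically zero on $T$. It therefore cannot vanish on infinitely many of these loci. So, for large $n$, Theorem A applies at a dense set of points of each of them.

In both cases every point of $T$ is a limit of leaves which are disjoint from $T$ and lie in arbitrarily small neighborhoods of $T$. Choosing such leaves one after the other, as before, gives the lamination.
\end{proof}

Finally, we explain why the range of codimensions is complete. An affine map close to the identity which commutes with $f$ fixes any three given non-collinear periodic points of the horseshoe. It is therefore the identity. So the affine conjugacy class of $f$ has dimension $6$ in $\mathrm{Poly}_d$, and dimension at least $2$ in $\mathrm{Hen}_d$. These spaces have dimensions $(d+1)(d+2)$ and $d+2$. All attractors persist along the conjugacy class. Hence at most $k_d$ hypersurfaces which are invariant under conjugacy can meet transversally at $f$.

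\end{document}
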